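# Upper Limits on the Neutralino WIMP Mass, and Impact of Slepton Coannihilation on the Heavy Higgs Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how heavy a thermal neutralino can be in the general Minimal Supersymmetric Standard Model (MSSM). Left and right sleptons of the third generation can coannihilate on the pole of the heavy Higgs doublet. We show, at leading order, that this allows a bino of mass $m_\chi=38$ TeV with $\Omega_\chi h^2=0.12$, a Higgs mass near 125 GeV and a long-lived vacuum. The largest masses found previously are 1.4 TeV for stau coannihilation and 34 TeV for any perturbative mechanism. The tree-level spin-independent cross section is $\sigma_p^{SI}\simeq7\times10^{-17}$ pb. We also derive a *parameter-independent* limit on what the pole can contribute. If the remaining channels alone cannot support a mass above 10 TeV, it gives $m_\chi<110$ TeV for any composition and $m_\chi<78$ TeV for a gaugino. The general unitarity limit is about 200 TeV.

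## 1. Introduction

If the lightest neutralino $\chi$ is the dark matter and was produced thermally, its relic abundance limits its mass from above. This limit fixes the range that searches have to cover. The heavy end of the range has gained importance, since direct searches now reach spin-independent (SI) cross sections of $2\times10^{-12}$ pb at 40 GeV [2], and $(g-2)_\mu$ no longer calls for light superpartners [3].

Kim, Nihei, Roszkowski and Ruiz de Austri [1] scanned the general MSSM and reported two parameter-independent limits. One was $m_\chi\lesssim2.6$ TeV. The other was $\sigma_p^{SI}\gtrsim2\times10^{-12}$ pb for $\mu>0$ and $m_\chi$ between 440 and 1020 GeV, with a lower limit persisting for heavier gauginos. In their scan, which set $A_\tau=0$, slepton coannihilation [4] faded out below 1 TeV.

Later studies raised the mass. Stau coannihilation with large left-right mixing reaches about 1.4 TeV before the vacuum becomes too short-lived [5]. Gluino coannihilation reaches 8–10 TeV [6,7]. On the heavy Higgs pole, Profumo [8] found 12 TeV and Gilmore [9] found 34 TeV for an even gaugino-higgsino mixture. The last value is the largest perturbative one known to us; Gilmore called it approximate, since two codes differed by up to a factor of two. Non-perturbative QCD can allow PeV masses if a coloured partner lies within about 1 GeV of the neutralino [7,8], a regime that we do not consider. Otherwise the general upper limit is that of $s$-wave unitarity, about 200 TeV for a Majorana particle [10].

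In this paper we narrow the interval from both sides. For the lower end we use slepton annihilation through the heavy Higgs bosons. Pradler and Steffen [11] studied this process for long-lived staus of a few hundred GeV, and noted that degenerate staus also couple to the pseudoscalar. The possible importance of resonant coannihilation partners was mentioned in [8]. The new ingredient is a large trilinear coupling to the heavy doublet alone, with *no* stau mixing. For the upper end we apply the unitarity argument of [10] to the four channels that the doublet provides. All results are obtained by hand, at leading order and in the non-relativistic approximation.

## 2. The MSSM

We assume $R$-parity and gaugino mass unification. Our example has real, flavour-diagonal soft terms. We rotate the Higgs doublets to a light doublet $H$, which carries the expectation value $v=246$ GeV, and a heavy doublet $\Phi$ of mass $M\gg v$.

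Let $y_f$ be the Standard Model Yukawa couplings, and let $\tilde L$ and $\tilde E$ be the third-generation slepton doublet and singlet. The soft terms and $F$-terms give the cubic interaction

$$
\frac{y_\tau}{\cos\beta}\Big[(A_\tau\cos\beta-\mu\sin\beta)H^\dagger-(A_\tau\sin\beta+\mu\cos\beta)\Phi^\dagger\Big]\tilde L\tilde E+{\rm h.c.}\tag{2.1}
$$

The other sfermions have analogous terms, with $\sin\beta\leftrightarrow\cos\beta$ for up-type squarks. We choose $A_f=\mu\tan\beta$ for sleptons and down-type squarks, and $A_f=\mu\cot\beta$ for up-type squarks. Then $H$ has no cubic couplings and all left-right mixings vanish. The couplings of $\Phi$ have magnitudes

$$
X_{\ell,d}=\frac{y_{\ell,d}\,\mu}{\cos^2\beta},\qquad X_u=\frac{y_u\,\mu}{\sin^2\beta},\qquad X\equiv X_\tau .\tag{2.2}
$$

We give $\tilde L$ and $\tilde E$ a common mass $m$, and all other sfermions a mass $M_S$. The lightest superpartner is a bino of mass $m_\chi=m-\Delta$. We neglect $\Delta/m$ except in Boltzmann factors, and define

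$$
M^2=4m^2(1+\epsilon),\qquad \kappa=\frac{X^2}{16\pi M^2}.\tag{2.3}
$$

## 3. The Annihilation and Spin-Independent Cross Sections

Let $u$ be the velocity of either slepton in the centre-of-mass frame. Each component of $\Phi$ has a width $\kappa uM$ into $\tilde L\tilde E$. Its width into quarks and leptons is $\gamma M$, where

$$
\gamma=\frac{3y_t^2\cot^2\beta+(3y_b^2+y_\tau^2)\tan^2\beta}{16\pi}.\tag{3.1}
$$

The $s$-wave Breit–Wigner cross section for $\tilde L\tilde E\to\Phi\to f\bar f'$ is

$$
\sigma=\frac{\pi P(u)}{m^2u^2},\qquad P(u)=\frac{4\kappa\gamma u}{(u^2-\epsilon)^2+(\gamma+\kappa u)^2}\le1 .\tag{3.2}
$$

The denominator includes the decay back into sleptons, so unitarity is respected.

The bino has two states and the sleptons have six. The sleptons carry the weight $w=e^{-\Delta/T}$ at temperature $T$. Eight ordered pairs of states are resonant, and their relative velocity is $2u$. The effective cross section for coannihilation [12] therefore contains

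$$
\sigma_{\rm eff}v_{\rm rel}=\frac{8w^2}{(2+6w)^2}\,\frac{2\pi P}{m^2u}
=\Big(\frac{4w}{1+3w}\Big)^2\frac{\pi P}{4m^2u}.\tag{3.3}
$$

Thermal averages are taken with the distribution $(4/\sqrt\pi)\,x^{3/2}u^2e^{-xu^2}du$, where $x=m/T$.

Equation (3.3) does not involve $v$, so it holds above the electroweak crossover at $T_c\simeq160$ GeV [13]. Since the staus do not mix, it also holds below $T_c$. The remaining mass shifts are of order $m_Z^2/m$ and $\alpha m_W$, which is less than 1 GeV. They are small compared with the width of $\Phi$, about 340 GeV in our example, and with the temperatures $T>10$ GeV that we use.

Elastic scattering on protons proceeds through the light Higgs boson. For a bino the coupling $\frac12c_h\,h\bar\chi\chi$ and the cross section are [14]

$$
|c_h|=\frac{2m_Z^2\sin^2\theta_W}{v}\,\frac{m_\chi+\mu\sin2\beta}{\mu^2-m_\chi^2},\qquad
\sigma_p^{SI}=\frac{c_h^2f_N^2m_p^4}{\pi v^2m_h^4}\simeq5.8\times10^{-7}c_h^2\ {\rm pb},\tag{3.4}
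$$

where we take $f_N=0.30$.

## 4. Details of the Calculation

Our reference point is

$$
m=38\ {\rm TeV},\quad\Delta=3\ {\rm GeV},\quad\tan\beta=2.65,\quad\kappa=0.021,\quad\epsilon=0.004,\quad M_S=35\,m .\tag{4.1}
$$

At the scale $M$ we use $y_t=0.72$, $y_b=0.012$ and $y_\tau=0.010$. It follows that

$$
\gamma=0.0045,\qquad X=2.06\,m,\qquad\mu=25.7\,m,\qquad\max_fX_f=X_t=10.3\,X .\tag{4.2}
$$

The wino, gluino, higgsinos and other sfermions are too heavy to coannihilate. We assume radiation domination below a reheating temperature $m/10$, with no later entropy production.

### 4.1 Higgs mass

Without stop mixing, the Higgs quartic coupling at $M_S\simeq1.3$ PeV is $(g^2+g'^2)\cos^22\beta/8\simeq0.036$. Standard Model running from $m_h=125$ GeV gives about 0.034 at this scale [15]. The difference corresponds to about 1 GeV in $m_h$, comparable to the neglected threshold corrections and the effect of $\Phi$ on the running. It can be absorbed by changing $\tan\beta$ by about 0.15, which changes the largest allowed $m$ by about 1%.

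### 4.2 Vacuum lifetime

With $X\simeq2m$ the potential has deeper, charge-breaking minima. We therefore need a lower bound on the action of every bounce [16], in any direction of field space. Other general bounds of this kind are given in [17].

Neglecting $v/m$, the tree-level potential is

$$
V=\sum_im_i^2|\phi_i|^2+V_3+V_4,\qquad|V_3|\le2|\Phi|\sum_fX_f|\tilde f_L||\tilde f_R| .\tag{4.3}
$$

Here $V_4\ge0$, because it is a sum of squared $F$- and $D$-terms. The doublet $H$ is massless, but it does not appear in $V_3$.

Consider a bounce in $d$ dimensions, with $d=4$ for quantum and $d=3$ for thermal tunnelling. Define $K=\int\sum_i|\partial\phi_i|^2$ and $N=\int\sum_im_i^2|\phi_i|^2$. Stationarity under dilatations gives $(d-2)K+d\int V=0$. Hence

$$
S_d=\frac{2K}{d},\qquad N+\Big(1-\frac2d\Big)K\le\int|V_3| .\tag{4.4}
$$

We bound the last integral with the Gagliardo–Nirenberg inequality

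$$
\|f\|_3^3\le C_d\,\|f\|_2^{\,3-d/2}\,\|\partial f\|_2^{\,d/2}.\tag{4.5}
$$

Set $a=(6-d)/12$ and $b=d/12$, so that $a+b=1/2$. Applied to the modulus of one multiplet, (4.5) reads $\|\phi_i\|_3\le C_d^{1/3}m_i^{-2a}N_i^aK_i^b$. Hölder's inequality and the inequality of arithmetic and geometric means (AM–GM) then give

$$
\int|\Phi||\tilde f_L||\tilde f_R|\le C_d\,M^{-2a}m_f^{-4a}\,N_\Phi^aK_\Phi^b\,(N_f/2)^{2a}(K_f/2)^{2b},\tag{4.6}
$$

where $N_f$ and $K_f$ include both sfermions of flavour $f$.

Since $35^{2/3}>10.3$, every flavour satisfies $X_fm_f^{-4a}\le Xm^{-4a}$ in both dimensions. We sum over $f$ with Hölder's inequality, using $2a+2b=1$. Different flavours share a doublet, but each component of the doublet is paired with only one singlet through $\Phi^0$ and one through $\Phi^\pm$. For a squark doublet $\tilde Q$ the two terms are $\tilde U\,(\Phi\cdot\tilde Q)$ and $\tilde D\,(\Phi^\dagger\tilde Q)$. They involve orthogonal $SU(2)$ components of $\tilde Q$, so their sum is at most

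$$
\max(X_u,X_d)\,|\Phi||\tilde Q|\,\big(|\tilde U|^2+|\tilde D|^2\big)^{1/2}.
$$

We thus treat each squark generation as one flavour, with $\tilde f_R=(\tilde U,\tilde D)$, and no field is counted twice. A further use of AM–GM gives

$$
\int|V_3|\le2XC_d\,\bar m^{-6a}(N/3)^{3a}(K/3)^{3b},\qquad\bar m^3=Mm^2 .\tag{4.7}
$$

In (4.4) we now use $N+K/2\ge\sqrt{2NK}$ for $d=4$, and $N+K/3\ge4(N/3)^{3/4}(K/3)^{1/4}$ for $d=3$. In both cases $N$ cancels, leaving

$$
S_4\ge\frac{27\,\bar m^2}{4X^2C_4^2},\qquad S_3\ge\frac{8\,\bar m^3}{X^2C_3^2}.\tag{4.8}
$$

The best constant in (4.5) is attained by the bounce of the one-field potential $\frac12m^2\phi^2-\frac13\eta\phi^3$ [18]. For that bounce in four dimensions, the field equation and dilatation identity give

$$
\tfrac32\int(\partial\phi)^2=3m^2\int\phi^2=\eta\int\phi^3=6S .
$$

Equality in (4.5) then means $S=9m^2/(8\eta^2C_4^2)$. The known value of this action is between 204 and 205 times $m^2/\eta^2$ [16,19], so $C_4^2\le9/(8\cdot204)$.

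In three dimensions it suffices to combine $\|f\|_3^2\le\|f\|_2\|f\|_6$ with the Sobolev inequality $5.47\|f\|_6^2\le\|\partial f\|_2^2$ [20]. This gives $C_3^2\le5.47^{-3/2}$. At the point (4.1) we obtain

$$
S_4\ge1224\,\frac{\bar m^2}{X^2}>458,\qquad S_3>48\,m .\tag{4.9}
$$

The vacuum outlives the Universe if $S_4\gtrsim4\ln(m/H_0)=428$, with $H_0$ the Hubble constant. It survives the hot phase if $S_3/T\gtrsim140$, and we have $S_3/T>480$ for $T\le m/10$. Both conditions hold.

### 4.3 Relic abundance

Processes such as $\chi\ell\leftrightarrow\tilde\ell B$ have rates of order $\alpha'^2T^2/m$, where $\alpha'=g'^2/4\pi$. This exceeds the expansion rate by about nine orders of magnitude. The bino and sleptons therefore stay in relative chemical and kinetic equilibrium. The sleptons later decay promptly to the bino, since $\Delta>m_\tau$.

The total yield obeys [12]

$$
\frac{dY}{dx}=-r\,(Y^2-Y_{\rm eq}^2),\qquad r=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm P}\,m\,\langle\sigma_{\rm eff}v_{\rm rel}\rangle}{x^2},\qquad Y_{\rm eq}=0.145\,\frac{g_{\rm eff}}{g_*}\,x^{3/2}e^{-x},\tag{4.10}
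$$

where $g_{\rm eff}$ is the weighted number of coannihilating states. We use $M_{\rm P}=1.221\times10^{19}$ GeV and $\Omega_\chi h^2=2.744\times10^8\,mY_\infty/{\rm GeV}$.

It is convenient to define a dimensionless integral $I$ by

$$
\int_{x_0}^\infty r\,dx=\sqrt{\frac{106.75\,\pi}{45}}\;M_{\rm P}\,\frac{\pi I}{m}.\tag{4.11}
$$

If $1/Y_\infty$ were equal to (4.11), one would have

$$
\Omega_\chi h^2=\frac{0.12}{I}\Big(\frac{m}{214\ {\rm TeV}}\Big)^2 .\tag{4.12}
$$

We replace this approximation by inequalities in both directions. The inverse yield satisfies $(1/Y)'=r\,(1-Y_{\rm eq}^2/Y^2)\le r$. For a system that starts in equilibrium, $Y\ge Y_{\rm eq}$ at all later times. Therefore

$$
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_0)}+\int_{x_0}^\infty r\,dx .\tag{4.13}
$$

For the other direction, take any function $\underline r$ with $0\le\underline r\le r$ and $\underline r\le r_0$ for $x\ge x_0$. Put $\tau(x)=\int_{x_0}^x\underline r\,dx$, $Y_0=Y_{\rm eq}(x_0)$ and $k=1-3/(2x_0)$. Then

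$$
Y_{\rm eq}\,\tau\le r_0Y_0\,(x-x_0)\,e^{-k(x-x_0)},
$$

which is below one if $r_0Y_0<ek$. Assume this, and define $U=\int_{x_0}^x\underline r\,(1-Y_{\rm eq}^2\tau^2)\,dx\le\tau$. Wherever $1/Y\le U$, we have $(1/Y)'\ge\underline r\,(1-Y_{\rm eq}^2\tau^2)=U'$. Since $U(x_0)=0$, it follows that $1/Y\ge U$ throughout. Integrating,

$$
\frac1{Y_\infty}\ge\int_{x_0}^\infty\underline r\,dx-\frac{r_0^3Y_0^2}{4k^3}.\tag{4.14}
$$

## 5. Results

### 5.1 A thermal bino at 38 TeV

We keep only the resonant channel (3.3). By (4.14), omitting the other channels can only overestimate the abundance.

First set $w=1$ and $g_*=106.75$. The integral over $x$ can be done exactly, and gives

$$
I_0=\frac14\int_{x_0}^\infty\frac{dx}{x^2}\Big\langle\frac Pu\Big\rangle=\int_0^\infty du\;P(u)\,{\rm erfc}(\sqrt{x_0}\,u).\tag{5.1}
$$

We choose $\sqrt{x_0}=5.5$. At the point (4.1), with $n=100u$,

$$
P=\frac{378\,n}{(n^2-40)^2+(45+2.1n)^2}.\tag{5.2}
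$$

The integrand vanishes at $u=0$ and takes the following values.

| $u$ | $P$ | erfc$(5.5u)$ | product |
|---|---|---|---|
| 0.02 | 0.2034 | 0.8764 | 0.1783 |
| 0.04 | 0.4411 | 0.7557 | 0.3334 |
| 0.06 | 0.6803 | 0.6407 | 0.4359 |
| 0.08 | 0.6880 | 0.5338 | 0.3672 |
| 0.10 | 0.4751 | 0.4367 | 0.2075 |
| 0.12 | 0.2881 | 0.3506 | 0.1010 |
| 0.14 | 0.1772 | 0.2762 | 0.0489 |
| 0.16 | 0.1145 | 0.2133 | 0.0244 |
| 0.18 | 0.0778 | 0.1615 | 0.0126 |
| 0.20 | 0.0551 | 0.1198 | 0.0066 |

Simpson's rule gives 0.0346, and halving the step does not change these digits. We drop the positive tail at $u>0.2$.

The true rate differs from this one by the factor

$$
\varphi(T)=\sqrt{\frac{g_*}{106.75}}\,\Big(\frac{4w}{1+3w}\Big)^2 .
$$

The maximum of $P/u$ is 11.5, at $u\simeq0.054$. Since $dx/x^2=-dT/m$, the reduction of $I$ is at most $(11.5/4m)\int(1-\varphi)\,dT$. We bound three contributions to this integral.

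- We discard all annihilation below $T=10$ GeV. This contributes 10 GeV.
- Between 10 GeV and $T_c$ we have $g_*\ge86$, so the square root exceeds 0.89. This contributes at most 16.5 GeV.
- For $T>10$ GeV, the weight factor falls short of one by at most $(e^{\Delta/T}-1)/2\le0.6\,\Delta/T$. Up to $T=m/x_0$ this contributes at most 8.7 GeV.

The sum is 35.2 GeV, so

$$
I\ge0.0346-0.0027=0.0319,\qquad\int_{x_0}^\infty\underline r\,dx\ge8.79\times10^{13}.\tag{5.3}
$$

It remains to bound the last term of (4.14). From $P\le1$ we have $\langle P/u\rangle\le2\sqrt{x/\pi}$, so we may take $r_0=4.7\times10^{12}$. Also $Y_0\le1.32\times10^{-13}$ and $k=0.95$. The condition $r_0Y_0<ek$ holds, and the term is below $5.3\times10^{11}$. Hence $1/Y_\infty\ge8.73\times10^{13}$, which means

$$
\boxed{\ \Omega_\chi h^2<0.12\quad\text{at}\quad m_\chi=38\ {\rm TeV}.\ }\tag{5.4}
$$

Now raise the slepton masses at fixed $m_\chi$, $M$ and $X$. The abundance changes continuously and eventually reaches that of a bino without coannihilation, which is far above 0.12. Some intermediate slepton mass therefore gives exactly the observed value. Heavier sleptons do not weaken the bounds (4.9).

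We have only estimated the corrections beyond leading order. The hypercharge force between $\tilde L$ and $\tilde E$ is attractive, and its effect factorises from the resonance [21]. It multiplies $\kappa$ by about $1+\pi\alpha'/4u$, which *raises* $I$ by roughly 10%. Relativistic and other loop corrections should be a few per cent. Loop corrections to $S_4$ are of relative order $X^2/(16\pi^2m^2)\simeq3\%$, compared with a margin of 7% in (4.9).

At the point (4.1), eq. (3.4) gives $|c_h|=1.1\times10^{-5}$ and

$$
\sigma_p^{SI}\simeq7\times10^{-17}\ {\rm pb}\qquad\text{(tree level)}.\tag{5.5}
$$

Slepton loops, which we have not computed, contribute to $c_h$ at a similar order. The value (5.5) is more than four orders of magnitude below the lower limit quoted in [1], although $\mu>0$ and the neutralino is a gaugino. That limit therefore does not extend to heavy gauginos once $A_\tau$ is free.

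### 5.2 A parameter-independent upper limit

We now allow any MSSM spectrum, couplings and phases, and let $m$ denote the neutralino mass. We keep the standard thermal history, with chemical and kinetic equilibrium among the superpartners. Species $i$ has $g_i$ states and weight

$$
w_i=(m_i/m)^{3/2}e^{-(m_i-m)/T}\le1,
$$

so that $g_{\rm eff}=\sum_ig_iw_i$. We neglect the $O(v/m)$ differences between masses in the two electroweak phases.

Let $t(E)$ be the block of the $S$-matrix that takes two superpartners of total energy $E$ to states without superpartners. The number of annihilations per unit volume and time, in equilibrium, is

$$
\int\frac{dE}{2\pi}\Big(\frac{ET}{2\pi}\Big)^{3/2}e^{-E/T}\;{\rm tr}\,t^\dagger t .\tag{5.6}
$$

Write $t=t_\Phi+t_r$, where $t_\Phi$ contains the graphs with a heavy Higgs propagator in the $s$-channel. These factorise through four real fields, so $t_\Phi$ has rank at most four. Let $\Pi$ project onto the orthogonal complement of its kernel. Unitarity gives $t^\dagger t\le1$, and $t(1-\Pi)=t_r(1-\Pi)$. Therefore

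$$
{\rm tr}\,t^\dagger t\le{\rm rank}\,t_\Phi+{\rm tr}\,t_r^\dagger t_r .\tag{5.7}
$$

This includes all interference between the pole and the remainder.

The rank also cannot exceed the number of open channels that couple to $\Phi$. We insert the first term of (5.7) in (5.6), multiply by two, and divide by the squared equilibrium density $g_{\rm eff}^2(mT/2\pi)^3e^{-2x}$. Using $(m_i+m_j)/2m\le m_im_j/m^2$, we find

$$
\langle\sigma_{\rm eff}v_{\rm rel}\rangle_\Phi\le\frac{8\sqrt{\pi x}}{m^2}\,\rho,\qquad\rho=\frac{1}{g_{\rm eff}^2}\sum_{(ij)}w_iw_j ,\tag{5.8}
$$

where the sum runs over the four lowest such channels.

**Above $T_c$,** the initial pair must carry the gauge charges of $\Phi$ or $\Phi^\dagger$. All four channels then open together, and the sum equals $4w_iw_j$. There are only four kinds of pair.

| Pair | $g_{\rm eff}$ is at least | $\rho$ is at most |
|---|---|---|
| slepton doublet and singlet | $2+4w_i+2w_j\ge4w_i+4w_j$ | $1/16$ |
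| bino and higgsino | $2w_i+8w_j$ | $1/16$ |
| wino and higgsino | $6w_i+8w_j$ | $1/48$ |
| squark doublet and singlet | $12w_i+6w_j$ | $1/72$ |

The last column follows from $(pw_i+qw_j)^2\ge4pq\,w_iw_j$. Thus $\rho\le1/16$ for every spectrum. The spectrum of Section 2 attains this value as $\Delta\to0$.

**Below $T_c$,** two neutralinos can also couple to the heavy Higgs bosons. They have only two $J=0$ states, ${}^1S_0$ and ${}^3P_0$. If $w'$ is the largest weight of any other species, the sum in (5.8) is at most $2+2w'$, while $g_{\rm eff}\ge2+2w'$. Hence $\rho\le1/2$.

A stronger bound holds for a gaugino with $|\mu|\gtrsim1.1\,m$. Higgsinos are then absent below $T_c$. The coupling of gaugino pairs to $\Phi$ is suppressed by $m_Z/(|\mu|-m)$, and we count it in $t_r$. Only sfermion-antisfermion pairs remain in $t_\Phi$. If $W$ is the total weight of the complex sfermion fields, then

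$$
\rho\le\frac{\min(4,W^2)}{(2+2W)^2}\le\frac19 .
$$

Let $\rho_b$ denote the bound that applies below $T_c$. Integrating (5.8) with $g_*\le106.75$ gives

$$
I_\Phi\le\frac1{\sqrt{\pi x_0}}+(16\rho_b-1)\sqrt{\frac{T_c}{\pi m}} .\tag{5.9}
$$

We take $x_0=28$, and write the contribution of $t_r$ as $I_r=(m_r/214\ {\rm TeV})^2$. By (4.12), $m_r$ is approximately the mass that the remaining channels would allow by themselves. In (4.13) we use $g_{\rm eff}\ge2$, so that $Y_{\rm eq}(28)\ge2.77\times10^{-13}$. The condition $\Omega_\chi h^2\le0.12$ then requires, with masses in TeV,

$$
m^2\le4883+1.6\,m+\frac{10335\,(16\rho_b-1)}{\sqrt m}+m_r^2 .\tag{5.10}
$$

For $m_r\le10$ TeV this gives

$$
\boxed{\ m_\chi<110\ {\rm TeV}\ \ \text{(any composition)},\qquad m_\chi<78\ {\rm TeV}\ \ \text{(gaugino, }|\mu|\gtrsim1.1\,m_\chi).\ }\tag{5.11}
$$

Setting $\rho=1/2$ at all temperatures would return the usual limit of about 200 TeV [10]. The improvement arises because such heavy particles freeze out before electroweak symmetry is broken, when the pole can be reached only by a multiplet of at least eight states.

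Inequality (5.10) holds for all parameters. The numbers in (5.11) use in addition $m_r\le10$ TeV. This is the level reached by gluino coannihilation [6,7], but we have not proved it for every spectrum, and it fails in the non-perturbative regime of [7]. The dependence on it is weak: for $m_r=20$ TeV the limits become 112 and 80 TeV.

## 6. Conclusions

We have shown at leading order that the MSSM contains a thermal bino of mass 38 TeV, with a Higgs mass near 125 GeV and a long-lived vacuum. This is about 27 times the previous reach of stau coannihilation, and it exceeds the largest perturbative value reported for any neutralino. Its tree-level SI cross section is far below present limits. The spectrum is finely tuned, since the slepton masses, the heavy Higgs mass and $A_\tau$ all take special values.

We have also bounded the effect of the heavy Higgs pole for arbitrary MSSM parameters. Under the stated condition on the other channels, the largest thermal mass lies between 38 and 78 TeV for a gaugino, and below 110 TeV in general. We have not determined its exact value within this interval.
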